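# Averaging through phase transitions for slow–fast mean-field particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ interacting diffusions with slow and fast components, as $N\to\infty$ and the time-scale ratio $\delta\to0$ jointly. Existing averaging theorems for such systems assume that the frozen fast McKean–Vlasov dynamics has a unique equilibrium. We remove this assumption, for fully coupled and non-reversible systems. The limit depends on $\kappa=\lim N^{-1}\log(1/\delta)\in[0,\infty]$. For every $\kappa$ we find the rule that selects the phase of the fast system. It yields convergence to an averaged dynamics with hysteresis and gives the large deviation cost of other histories of phases. For gradient pair interactions no hypothesis on the free energy landscape is needed. In an explicit example, a continuum of different limits lies between the two iterated limits.

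## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\mathsf Z=\mathbb R^n\times\mathbb T^k$. Let $\mathcal M$ and $\mathcal P$ be the spaces of probability measures on $\mathsf Z$ and $\mathbb R^n$. On both, $d$ is the 1-Wasserstein distance for the metric $\min(1,\mathrm{dist})$. Consider particles $Z^i=(X^i,Y^i)$, $1\le i\le N$, solving
$$
\begin{aligned}
dX^i_t&=b(Z^i_t,m^N_t)\,dt+\sqrt\varepsilon\,\sigma(Z^i_t,m^N_t)\,dW^i_t,\\
dY^i_t&=\delta^{-1}f(Z^i_t,m^N_t)\,dt+\sqrt{2/\delta}\,dB^i_t,
\end{aligned}
\qquad m^N_t=\frac1N\sum_i\delta_{Z^i_t}.\tag{1}
$$
The Brownian motions are independent, and $b,\sigma,f$ are bounded and Lipschitz on $\mathsf Z\times\mathcal M$. The initial configurations are deterministic, with $m^N_0\to m_{\rm in}$. The time horizon $t_*$ is fixed. Along any sequence $N\to\infty$, we let
$$\delta\to0,\qquad\varepsilon\to\varepsilon_\infty\in[0,\infty),\qquad N^{-1}\log(1/\delta)\to\kappa\in[0,\infty].$$
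By a diagonal argument, taking $N\to\infty$ first is covered by $\kappa=0$, and taking $\delta\to0$ first is covered by $\kappa=\infty$.

**Previous results.** Hong, Hu, Liu and Yang [1] prove averaging and small-noise large deviations for the McKean–Vlasov version of (1), with super-linear coefficients and a contractive fast equation. They leave the joint limit to future work. Hou–Li–Xie [2] and Aleksian–Ottobre [3] treat fully coupled McKean–Vlasov systems. In all these works the frozen dynamics has a unique equilibrium.

Delgadino, Gvalani and Pavliotis [4] showed, in a diffusive scaling, that the two iterated limits can differ when there is a phase transition. This raises the question of what the joint limits are.

Without slow variables, Banerjee [5] recently obtained sharp exponential time scales for gradient interactions on the circle with finitely many critical orbits. For non-reversible systems, Chan-ashing and Cormier [6] prove exponentially long confinement near a linearly stable equilibrium, without the sharp exponent. In finite dimensions, exponentially slow variation of a metastable system is the subject of Freidlin's stochastic resonance [7]; see also [8, §2.9] and [9].

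**What is new.** Theorem 1 is an averaging principle for (1) that allows phase transitions and covers every joint limit. Theorem 2 gives convergence and sharp large deviation costs. Theorem 3 verifies the hypothesis for all smooth gradient pair interactions and makes the rule explicit. Corollary 4 determines all joint limits in an example.

The proof uses the Freidlin–Wentzell graph method [10]. Two obstacles must be overcome. The slow variables perturb the fast ones for an exponentially long time. Also, in a fully coupled system, weakly close measures can have very different conditional laws of $y$ given $x$, so the usual local controllability argument does not apply. Lemma 7 replaces it.

The fast noise here is additive, the fast variable lies on a torus, and we give no convergence rate. Our results therefore do not contain those of [1] on unbounded coefficients.

## 2. Results

### Phases

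Let $\pi:\mathcal M\to\mathcal P$ be the slow marginal, and write $\mu^N_t=\pi m^N_t$ and $\mathcal M_\mu=\pi^{-1}(\mu)$. Preimages of compact sets under $\pi$ are compact.

A *path* is a continuous map $\gamma:[0,T]\to\mathcal M$. Its *action* $A(\gamma)$ is the infimum of $\frac14\mathbb E\int_0^T|u_s|^2ds$ over weak solutions, with progressively measurable $u$, of
$$dY_s=\big(f(X,Y_s,\gamma_s)+u_s\big)ds+\sqrt2\,dB_s,\qquad \mathrm{Law}(X,Y_s)=\gamma_s .$$
Here $X$ is constant in time, so a path of finite action stays in one fibre $\mathcal M_\mu$. The choice $u=0$ defines the *frozen flow* $\gamma_s=\Phi_s\gamma_0$. For $m,m'$ in the same fibre, put
$$V(m,m')=\lim_{\rho\downarrow0}\ \inf\{A(\gamma):\ T\ge1/\rho,\ \gamma_0=m,\ d(\gamma_T,m')\le\rho\}.$$

Call $m$ *recurrent* if $V(m,m)=0$. A *phase* is a class of recurrent points under the equivalence $V(m,m')=V(m',m)=0$. A phase may be an equilibrium, a continuum of equilibria, a periodic orbit, or a more complicated set. We assume the standard Freidlin–Wentzell condition:

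**(Fin)** Each fibre contains finitely many phases.

The number of phases may vary with $\mu$, and no continuity in $\mu$ is assumed.

### The selection rule

Let $K_1,\dots,K_\ell$ be the phases in $\mathcal M_\mu$. Put $V_{ij}=V(K_i,K_j)$, which is well defined and finite by Lemma 8.

A *forest* is a set of arrows $i\to j$ on $\{1,\dots,\ell\}$ with no cycles and at most one arrow leaving each vertex. Vertices with no outgoing arrow are *roots*. Following the arrows from $i$ leads to the *root of $i$*. Define
$$c(\mathfrak f)=\sum_{(i\to j)\in\mathfrak f}V_{ij}+\kappa\cdot\#\{\text{roots of }\mathfrak f\},\qquad
J_{ij}=\min_{\mathfrak f:\ \text{root of }i\text{ is }j}c(\mathfrak f)-\min_{\mathfrak f}c(\mathfrak f).$$
These numbers are continuous in $\kappa$ and constant for $\kappa>\ell\max V_{ij}$. For $\kappa=\infty$ we use any such finite value. Extend $J$ to the whole fibre by
$$J(m,m')=\min_{i,j}\{V(m,K_i)+J_{ij}+V(K_j,m')\}.$$

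Call $K_i$ **stable** if $i$ is a root of some forest of minimal cost. Call it **firm** if $i$ is a root of every such forest, that is, if $J_{ij}>0$ for all $j\neq i$. Both notions depend on $\kappa$.

Let $\Lambda^N=dt\,\delta_{m^N_t}(dm)$ be the occupation measure on $[0,t_*]\times\mathcal M$. We use the uniform topology for $\mu^N$ and the weak topology for $\Lambda^N$.

**Theorem 1 (averaging and phase selection).** *Assume (Fin). The pairs $(\mu^N,\Lambda^N)$ are tight. Every limit $(\mu,\Lambda)$, with $\Lambda=dt\,\Lambda_t$, almost surely has the following properties.*

*(a) $\mu_0=\pi m_{\rm in}$, and for all $\varphi\in C_c^\infty(\mathbb R^n)$ and almost all $t$,*
$$\frac d{dt}\langle\mu_t,\varphi\rangle=\iint\Big(b(z,m)\cdot\nabla\varphi(x)+\frac{\varepsilon_\infty}2\sigma\sigma^{\top}(z,m):\nabla^2\varphi(x)\Big)m(dz)\,\Lambda_t(dm),\tag2$$
*where $t\mapsto\langle\mu_t,\varphi\rangle$ is Lipschitz.*

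*(b) For almost all $t$, $\Lambda_t$ is a $\Phi$-invariant probability on $\mathcal M_{\mu_t}$.*

*(c) Let $\Gamma=\operatorname{supp}\Lambda$, with time sections $\Gamma_t$. Every point of $\Gamma_t$ lies in a stable phase.*

*(d) Suppose $(s_p,m_p),(t_p,m'_p)\in\Gamma$, with $s_p<t_p$, converge to $(t,m)$ and $(t,m')$. Then $J(m,m')=0$. Also $J(m_{\rm in},m')=0$ for all $m'\in\Gamma_0$.*

Tightness, (a) and (b) do not use (Fin). So if each fibre carries a unique invariant probability and (2) has a unique solution, all joint limits agree.

### Convergence and large deviations

A *branch* is an open set $O\subset\mathcal M$ with two properties.

- The recurrent points of $O\cap\mathcal M_\mu$, if any, form one phase $K(\mu)$, which carries a unique invariant probability $\lambda(\mu)$.
- Equation (2) with $\Lambda_t=\lambda(\mu_t)$ has at most one solution on any time interval, for each initial value.

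A *history* is a pair $(\bar\mu,\bar\Lambda)$ satisfying (a), together with times $0=t_0<\dots<t_{p+1}=t_*$ and branches $O^0,\dots,O^p$, such that:

- On $[t_a,t_{a+1})$ we have $\bar\Lambda_t=\lambda^a(\bar\mu_t)$, and $K^a(\bar\mu_t)$ is firm and Hausdorff-continuous in $t$. Write $K_a^+=K^a(\bar\mu_{t_a})$.
- For $1\le a\le p$, as $t\uparrow t_a$ the set $K^{a-1}(\bar\mu_t)$ eventually lies in every neighbourhood of some phase $K_a^-\subset\mathcal M_{\bar\mu_{t_a}}$.
- $K_0^+$ is the only phase $K$ with $J(m_{\rm in},K)=0$.

The switch at $t_a$ is *forced* if the old phase cannot be continued and there is only one alternative:

1. $K_a^-$ has a neighbourhood $G$ such that no solution of (2) and (b) starting from $\bar\mu_{t_a}$ is carried, on an initial time interval, by points of $G$ in stable phases.
2. $J(K_a^-,K)>0$ for all phases $K$ other than $K_a^-$ and $K_a^+$.

**Theorem 2.** *Assume (Fin), and let $(\bar\mu,\bar\Lambda)$ be a history.*

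*(i) If all its switches are forced, then $(\mu^N,\Lambda^N)\to(\bar\mu,\bar\Lambda)$ in probability.*

*(ii) In general, let $I=\sum_{a=1}^pJ(K_a^-,K_a^+)$. Every neighbourhood $\mathcal O$ of $(\bar\mu,\bar\Lambda)$ satisfies*
$$\liminf N^{-1}\log\mathbb P\big((\mu^N,\Lambda^N)\in\mathcal O\big)\ge-I.$$
*For each $\eta>0$, the corresponding $\limsup$ is at most $-I+\eta$ for some neighbourhood.*

### Gradient interactions

Suppose that
$$f(z,m)=-\nabla_y\psi_m(z),\qquad\psi_m(z)=v(z)+\int w(z,z')\,m(dz').$$
Here $w$ is symmetric, and $v,w$ are smooth and bounded with all their derivatives. They may also depend on $\pi m$, provided $f$ remains bounded and Lipschitz. On $\mathcal M_\mu$ define the free energy
$$F(m)=\int v\,dm+\frac12\iint w\,dm\,dm+\mathrm{Ent}(m\,|\,\mu\otimes dy),$$
where $dy$ is normalized Lebesgue measure.

**Theorem 3.** *For every such interaction, (Fin) holds. Each phase $K_i$ consists of equilibria with a common free energy $F_i$. Let $H_{ij}$ be the infimum of those $h$ for which a connected subset of $\{F\le h\}$ meets both $K_i$ and $K_j$. Then:*

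- *$K_i$ is stable if and only if its depth $\min\{H_{ij}-F_i:F_j<F_i\}$ is at least $\kappa$, with $\min\emptyset=\infty$;*
- *$K_i$ is firm if and only if no $j\ne i$ has both $F_j\le F_i$ and $H_{ij}-F_i\le\kappa$.*

### An example with all joint limits determined

Fix $\beta>2$. Put $a^N=N^{-1}\sum X^i$ and $q^N=N^{-1}\sum\cos Y^i$, and consider
$$dX^i=-\cos Y^i\,dt,\qquad dY^i=-\delta^{-1}(a^N+\beta q^N)\sin Y^i\,dt+\sqrt{2/\delta}\,dB^i,$$
with uniformly bounded $X_0^i$. Let $\varrho(h)=\int\cos y\,e^{h\cos y}dy\big/\int e^{h\cos y}dy$.

There is $a_*>0$ such that $q=\varrho(a+\beta q)$ has three solutions $q_-(a)<q_0(a)<q_+(a)$ for $|a|<a_*$, and one solution for $|a|>a_*$. The solution $q_+$ extends to $a\ge-a_*$, and $q_-(a)=-q_+(-a)$. Put
$$\Delta(a)=\int_{-a_*}^a(q_+-q_0),\qquad\kappa_c=\Delta(0).$$

**Corollary 4.** *Assume $\lim a_0^N>a_*$. Then $a^N$ converges uniformly in probability to the following function $a$.*

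*(i) If $\kappa<\kappa_c$, define $a_\kappa\in(0,a_*]$ by $\Delta(-a_\kappa)=\kappa$. Then $\dot a=-q_+(a)$ until $a=-a_\kappa$, then $\dot a=-q_-(a)$ until $a=a_\kappa$, and so on periodically.*

*(ii) If $\kappa\ge\kappa_c$, then $\dot a=-q_+(a)$ until $a=0$, and $a$ stays at $0$. From then on $\Lambda_t$ gives mass $\frac12$ to each of the two phases $q_\pm(0)$.*

So the McKean–Vlasov limit oscillates, while the opposite iterated limit comes to rest at phase coexistence. The amplitude $a_\kappa$ decreases continuously from $a_*$ to $0$ on $[0,\kappa_c]$.

## 3. Bounded fast times

The action is additive under splitting and concatenating paths: restrict or glue the controlled processes. Synchronous coupling and Gronwall's lemma give
$$\sup_{s\le T}d(\gamma_s,\Phi_sm)\le C_T\big(d(\gamma_0,m)+\sqrt{A(\gamma)}\big).\tag3$$

For any initial configuration, $r\le1$ and $h\le cr$, we have
$$\mathbb P\Big(\sup_{t\le h}\frac1N\sum_i|X^i_t-X^i_0|>r\Big)\le e^{N(C-cr^2/h)}.\tag4$$
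Indeed, the martingale part $M$ of $(X^1,\dots,X^N)$ has $d\langle M\rangle\le C\,\mathrm{Id}\,dt$. Hence $\mathbb Ee^{\xi\cdot M_h}\le e^{Ch|\xi|^2}$. Integrating over a Gaussian $\xi$ gives $\mathbb Ee^{c|M_h|^2/h}\le e^{CN}$, and Doob's inequality gives (4).

We use Sanov's theorem with labels [11, Theorem 3.5]. Suppose deterministic labels $\xi_1,\dots,\xi_N$ in a Polish space have empirical measure tending to $\nu$, and the $\omega_i$ are i.i.d. with law $Q$. Then $N^{-1}\sum\delta_{(\xi_i,\omega_i)}$ satisfies a large deviation principle (LDP) with speed $N$. Its good rate function is $\mathrm{Ent}(\cdot|\nu\otimes Q)$ on measures with first marginal $\nu$, and $\infty$ elsewhere.

**Lemma 5.** *If $m_0^N\to m$ along a subsequence, then along it $(m^N_{\delta s})_{s\le T}$ satisfies the LDP with speed $N$ and good rate function $A$, restricted to $\gamma_0=m$. This remains true if the slow variables are stopped at a stopping time.*

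*Proof.* By Gronwall's lemma, the distance from the system with frozen slow variables is at most $C_T\sup_{t\le\delta T}N^{-1}\sum|X_t^i-X_0^i|$. By (4), the two systems are exponentially equivalent.

For the frozen system we use Tanaka's argument [12]. Given a law $\omega$ of $(x,y,\mathsf w)\in\mathsf Z\times C_0([0,T];\mathbb R^k)$, solve
$$y_s=y+\int_0^sf(x,y_r,\gamma_r)\,dr+\sqrt2\,\mathsf w_s,\qquad\gamma_s=\mathrm{Law}_\omega(x,y_s).$$
Picard iteration and Gronwall's lemma show that $\Psi:\omega\mapsto\gamma$ is well defined and weakly continuous. The frozen empirical path is the image under $\Psi$ of the empirical measure of the initial points and Brownian paths.

The contraction principle gives the rate function $\min\{\mathrm{Ent}(\omega|m\otimes\mathbb W):\Psi(\omega)=\gamma\}$ for $\gamma_0=m$, where $\mathbb W$ is Wiener measure. By Föllmer's representation [13], this entropy is the minimum of $\frac14\mathbb E\int|u|^2$ over realizations of $\omega$ as the law of $(X,Y_0,B+2^{-1/2}\int u)$. So the rate function is $A$, and the infimum defining $A$ is attained. ∎

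**Lemma 6.** *Let $\gamma$ have duration $T$ and finite action, and let $m\in\mathcal M$.*

*(a) Some path $\gamma'$ from $m$ satisfies $\sup_sd(\gamma'_s,\gamma_s)\le d(m,\gamma_0)$ and $\sqrt{A(\gamma')}\le\sqrt{A(\gamma)}+C\sqrt{T\,d(m,\gamma_0)}$.*

*(b) Suppose $T\ge1$, and $(X,Y_0)$, $(X,Y_0')$ is a coupling of $\gamma_0$ and $m$ with the same $X$. Then some path $\gamma'$ of duration $T$ from $m$ to $\gamma_T$ satisfies $\sqrt{A(\gamma')}\le\sqrt{A(\gamma)}+C(\mathbb E\,\mathrm{dist}(Y_0,Y_0')^2)^{1/2}$.*

*(c) If $\pi m=\pi\gamma_0$, then $\|\gamma_T-\Phi_Tm\|_{TV}\le Ce^{-cT}+C_T\big(d(m,\gamma_0)+\sqrt{A(\gamma)}\big)$.*

*Proof.* Let $(X,Y,u)$ be optimal for $\gamma$. Using independent randomness at time $0$, couple $(X,Y_0)$ with $(X',Y_0')\sim m$. Let $D$ be their truncated distance, and let $\xi$ be a shortest vector with $Y_0'=Y_0+\xi$. Then $|\xi|\le CD$.

Put $Y_s'=Y_s+\theta_s\xi$ and $\gamma'_s=\mathrm{Law}(X',Y'_s)$. This process has control
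$$u_s'=u_s+\dot\theta_s\xi+f(X,Y_s,\gamma_s)-f(X',Y_s',\gamma_s').$$
If $|\theta|,|\dot\theta|\le1$, then $|u'-u|\le C(D+\mathbb ED)$. For (a), take an optimal coupling and $\theta\equiv1$, and use $D^2\le D$. For (b), take $\theta_s=(1-s)_+$, so that $Y'=Y$ and $u'=u$ after time $1$.

For (c), consider the linear diffusion with drift $f(x,y,\Phi_sm)$, started from $\gamma_0$. The relative entropy of the law of $(X,Y)$ with respect to it is at most
$$\tfrac14\mathbb E\int_0^T|u_s+f(X,Y_s,\gamma_s)-f(X,Y_s,\Phi_sm)|^2ds.$$
Pinsker's inequality and (3) give the second term in (c). The linear diffusion has bounded drift on a torus, so it satisfies Doeblin's condition uniformly in $x$ and in time. Conditioning on $x$, its laws at time $T$ started from $\gamma_0$ and from $m$ differ by at most $Ce^{-cT}$. The latter law is $\Phi_Tm$. ∎

**Lemma 7 (shadowing).** *For all $R,\eta>0$ there are $T_*,\rho_*>0$ with the following property. Let $\gamma$ have duration $T\ge T_*$ and action at most $R$. Let $m$ lie in the same fibre, with $d(m,\gamma_0)\le\rho_*$. Then some path of duration $T$ leads from $m$ exactly to $\gamma_T$ with action at most $A(\gamma)+\eta$.*

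*Proof.* Fix $\alpha>0$. With the constants of Lemma 6(c), choose $S$ with $Ce^{-cS}\le\alpha$, and then an integer $p$ with $C_S\sqrt{R/p}\le\alpha$. Set $T_*=pS+1$ and require $C_S\rho_*\le\alpha$.

Among the first $p$ consecutive intervals of length $S$, one, say $[s_0,s_0+S]$, carries action at most $R/p$. On $[0,s_0]$ use Lemma 6(a). On $[s_0,s_0+S]$ follow the flow, at no cost. By Lemma 6(c), we arrive within $3\alpha$ of $\gamma_{s_0+S}$ in total variation.

These two measures have the same slow marginal. A conditional maximal coupling therefore has the same $X$ and $\mathbb P(Y\ne Y')\le3\alpha$. Use Lemma 6(b) on the remaining interval. The total extra action is at most $\eta$ if $\alpha$, and then $\rho_*$, are small enough. ∎

## 4. The quasi-potential and forests

**Lemma 8.** *Fix a fibre $\mathcal M_\mu$.*

*(a) Let $\gamma^p$ be paths in it whose initial and final points converge to $m$ and $m'$. Suppose that their durations tend to infinity, or that $m$ or $m'$ is recurrent. Then $V(m,m')\le\liminf A(\gamma^p)$.*

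*(b) $V$ is lower semicontinuous and satisfies the triangle inequality.*

*(c) Phases are compact and forward invariant. Every $\omega$-limit point of the flow is recurrent. If $m'$ is recurrent, then $V(\cdot,m')<\infty$.*

*(d) Let $K,K'$ be phases and $\eta>0$. For all small $\rho$ and large $T$, every point of $\mathcal M_\mu$ within $\rho$ of $K$ is joined to $K'$ by a path of duration $T$ and action at most $V(K,K')+\eta$.*

*Proof.* (a) If the durations tend to infinity, shadow $\gamma^p$ from $m$ using Lemma 7. Otherwise we may pass to a subsequence of bounded duration.

A recurrent point has *near-loops*: arbitrarily long paths from it, of arbitrarily small action, ending arbitrarily close to it. If $m$ is recurrent, run a near-loop at $m$ and then $\gamma^p$, moved by Lemma 6(a). If $m'$ is recurrent, fix a near-loop at $m'$ and move it to the endpoint of $\gamma^p$, with $p$ large. Both constructions reduce to the first case.

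(b) Semicontinuity follows from (a). For the triangle inequality, follow a nearly optimal path from $m$ to near $m'$, and then shadow a nearly optimal path starting from $m'$.

(c) Phases are closed by (b). Let $m$ be recurrent. Appending the flow to near-loops gives $V(m,\Phi_sm)=0$. Deleting their initial segments gives $V(\Phi_sm,m)=0$, by (3) and (a). This proves invariance.

Applying (a) to long segments of one orbit shows that its $\omega$-limit points are recurrent. Applying Lemma 6(b) to near-loops at $m'$ gives finiteness.

(d) Take a sufficiently fine finite net in $K$. From each net point follow a long, nearly optimal path to near $K'$. Then shadow an orbit in $K'$, so as to land in $K'$. Extend by the flow to duration $T$. Finally, shadow these paths from nearby starting points. ∎

**Lemma 9.** *Assume (Fin). Then $J=J_{ij}$ on $K_i\times K_j$. If $J(m,m)=0$, then $m$ lies in a stable phase.*

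*Proof.* The first claim amounts to $J_{ij}\le V_{ii'}+J_{i'j'}+V_{j'j}$. Take a forest in which $i'$ has root $j'$. If $i$ is not on the chain from $i'$ to $j'$, delete any arrow leaving $i$ and add $i\to i'$. Then, if $j\ne j'$, delete any arrow leaving $j$ and add $j'\to j$. Now $i$ has root $j$, and the number of roots has not increased. The cost has grown by at most $V_{ii'}+V_{j'j}$.

If $J(m,m)=0$, there are $i,j$ with $V(m,K_i)=J_{ij}=V(K_j,m)=0$. Hence $V_{ji}=0$. Some minimal forest contains a chain $i=i_0\to\dots\to i_p=j$ with $j$ a root.

Suppose $V_{ji_a}=0$ with $a<p$. Replacing $i_a\to i_{a+1}$ by $j\to i_a$ preserves the number of roots. Minimality forces $V_{i_ai_{a+1}}=0$, and so $V_{ji_{a+1}}=0$. By induction every arrow of the chain has zero cost, so $V_{ij}=0$. Thus $i=j$ and $m\in K_j$. ∎

## 5. The key estimate

We use the following form of [10, Chapter 6, Lemma 3.3].

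**Graph lemma.** *Let a Markov chain live on a disjoint union of sets $E_1,\dots,E_\ell$ and absorbing points $\partial_1,\dots,\partial_\ell$. Suppose that from each point of $E_i$, up to a factor in $[L^{-1},L]$, it moves to $E_j$ with probability $p_{ij}$ for $j\ne i$, and to $\partial_i$ with probability $\lambda>0$. Suppose it cannot move from $E_i$ to another $\partial_j$. Give a forest the weight $\lambda^{\#\mathrm{roots}}\prod p_{ij}$, with the product over its arrows. Then, up to a factor $L^{\pm4^\ell}$, the probability of absorption at $\partial_j$ from any point of $E_i$ is the fraction of the total weight carried by forests in which $i$ has root $j$.*

**Proposition 10.** *Assume (Fin) and fix $\mu\in\mathcal P$.*

*(i) Let $m,m'\in\mathcal M_\mu$ and $\alpha<J(m,m')$. There are open sets $G\ni m$, $G'\ni m'$ and $U\ni\mu$ such that, for large $N$ and all configurations with $m_0^N\in G$,*
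$$\mathbb E\int_0^{\theta\wedge t_*}\mathbf 1_{G'}(m_t^N)\,dt\le e^{-\alpha N}+C\delta.$$
*Here $\theta$ is the exit time of $\mu^N$ from $U$. If $m$ is recurrent, the term $C\delta$ can be omitted.*

*(ii) Let $\alpha>J_{ij}$, let $G'$ be a neighbourhood of $K_j$, and put $h_N=1/N+\sqrt\delta$. There is a neighbourhood $G$ of $K_i$ such that, for large $N$ and all configurations with $m_0^N\in G$,*
$$\mathbb P(m^N_t\in G'\text{ for some }t\le h_N)\ge e^{-\alpha N}.$$

*Proof.* We prove both parts together; for (ii), choose $m,m'$ arbitrarily.

**Step 1: deterministic choices.** Fix a small $\eta>0$. Fix $R$ larger than $\alpha$, all $V_{ij}$ and all $V(m,K_j)$. Put $v_j=\min(V(K_j,m'),R)$.

Let $g_i$, $g_0$ and $g'$ be the closed $\rho$-neighbourhoods in $\mathcal M$ of $K_i$, $m$ and $m'$. By Lemma 8(a) and compactness, we can choose $\rho$ so small that $g_1,\dots,g_\ell$ are disjoint and paths in $\mathcal M_\mu$, of any duration, have action at least

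- $V_{ij}-\eta$ if they go from $g_i$ to $g_j$;
- $v_i-\eta$ if they go from $g_i$ to $g'$;
- $V(m,K_j)-\eta$ if they go from $g_0$ to $g_j$.

Decrease $\rho$ and choose $T\ge1$ so that Lemma 8(d) holds for all pairs of phases. For (ii), also require $g_j\subset G'$.

By Lemma 8(c) and compactness, there is $L_0$ such that every orbit in $\mathcal M_\mu$ comes within $\rho/2$ of $\bigcup K_i$ during $[T,L_0]$. By (3), paths in $\mathcal M_\mu$ that stay at distance at least $\rho$ during this interval have action at least some $2c>0$. Put $L=L_0\lceil R/c\rceil$.

**Step 2: estimates uniform in the slow motion.** Let $U$ be the open ball of radius $r$ about $\mu$. Stop the slow variables at time $\theta$ and let the fast ones continue. This defines a time-homogeneous strong Markov process on the configurations with $d(\mu^N,\mu)\le r$. Let $\hat m_s$ be its empirical measure at time $\delta s$, and put
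$$\tau=\inf\{s\ge T:\hat m_s\in g_1\cup\dots\cup g_\ell\}.$$

For some $r>0$ and all large $N$, the following bounds hold uniformly in the starting configuration:
$$
\begin{aligned}
\text{from }g_i:&\quad\mathbb P(\text{hit }g_j\text{ by time }L)\le e^{-N(V_{ij}-2\eta)},\\
\text{from }g_i:&\quad\mathbb P(\hat m_T\in g_j)\ge e^{-N(V_{ij}+2\eta)},\\
\text{from }g_i:&\quad\mathbb P(\text{hit }g'\text{ by time }L)\le e^{-N(v_i-2\eta)},\\
\text{from }g_0:&\quad\mathbb P(\text{hit }g_j\text{ by time }L)\le e^{-N(V(m,K_j)-2\eta)},\\
\text{from anywhere}:&\quad\mathbb P(\tau>L_0)\le e^{-cN}.
\end{aligned}\tag5
$$
Otherwise one bound fails along a sequence with $r\to0$ and $N\to\infty$. A subsequence of the initial measures then converges to a point of $\mathcal M_\mu$, and Lemma 5 contradicts Step 1.

By the Markov property, $\mathbb P(\tau>pL_0)\le e^{-cpN}$ for all integers $p\ge1$. Hence, for large $N$,
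$$\mathbb E\tau\le2L_0,\qquad\mathbb P(\tau>L)+\mathbb E(\tau-L)_+\le Ce^{-RN}.\tag6$$

**Step 3: killing.** Start in $g_i$. Let $\tau_0=0,\tau_1,\dots$ be the iterates of $\tau$. Kill the process at an independent exponential fast time of rate $\lambda\le1$, where $N^{-1}\log(1/\lambda)\to\kappa$. If it is killed during an excursion $[\tau_p,\tau_{p+1})$ that starts in $g_j$, send it to $\partial_j$.

The killing probability in one excursion lies in $[\lambda/2,2L_0\lambda]$. By (5) and (6), the probability of moving alive from $g_i$ to $g_j$ in one excursion lies between $e^{-T}e^{-N(V_{ij}+2\eta)}$ and $Ce^{-N(V_{ij}-2\eta)}$.

Apply the graph lemma with $p_{ij}=e^{-NV_{ij}}$. For large $N$, the probability $P_{ij}$ of absorption at $\partial_j$ satisfies
$$e^{-N(J_{ij}+C_\ell\eta)}\le P_{ij}\le e^{-N(J_{ij}-C_\ell\eta)},\tag7$$
where $C_\ell$ depends only on $\ell$.

**Step 4: proof of (i).** Take $\lambda=\delta$. The lower bound on the killing probability gives
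$$\delta\sum_p\mathbb E[e^{-\delta\tau_p};\hat m_{\tau_p}\in g_j]\le2P_{ij}.$$
By (5) and (6), an excursion from $g_j$ spends expected time at most $Ce^{-N(v_j-2\eta)}$ in $g'$. So, starting from $g_i$,
$$\delta\,\mathbb E\int_0^\infty e^{-\delta s}\mathbf 1_{g'}(\hat m_s)\,ds\le C\sum_je^{-N(J_{ij}+v_j-(C_\ell+2)\eta)}.\tag8$$
For $G'\subset g'$, the expectation in (i) is at most $e^{t_*}$ times the left side. If $m\in K_i$, then $\min_j(J_{ij}+v_j)>\alpha$. This proves (i) for small $\eta$, without the term $C\delta$.

For general $m$, start in $g_0$. The first excursion contributes at most $\delta\mathbb E\tau\le C\delta$. It ends in $g_i$ with probability at most $Ce^{-N(V(m,K_i)-2\eta)}$. Combining this with (8) proves (i).

**Step 5: proof of (ii).** Choose $G\subset g_i$ so that slow marginals in $G$ are within $r/2$ of $\mu$. By (4), $\mathbb P(\theta\le h_N)$ is superexponentially small, so we may work with the stopped process.

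If $\kappa=0$, then $J_{ij}=V_{ij}$ and the second line of (5) suffices. If $\kappa>0$, take $\lambda=N^3\delta$. Absorption at $\partial_j$ requires a visit to $g_j$ before the killing time. In slow time, the killing time exceeds $1/N$ with probability $e^{-N^2}$. The lower bound in (7) finishes the proof. ∎

## 6. Proof of Theorem 1

Bounded coefficients give tightness of the one-time marginals of $\mu^N$. Estimate (4), applied on a time grid, gives equicontinuity in probability. So $\mu^N$ is tight. Since $\pi$ has compact preimages of compact sets, $\Lambda^N$ is tight too. In any limit, $\Gamma$ is compact and $\Gamma_t\subset\mathcal M_{\mu_t}$.

Itô's formula for $\langle\mu^N_t,\varphi\rangle$ has a martingale term of variance $O(1/N)$. Its drift is a bounded continuous function of $m_t^N$. This gives (a).

By Lemma 5 and (3), $d(m^N_{\delta s},\Phi_sm_0^N)\to0$ in probability, uniformly over initial measures in a compact set. By the Markov property and a time shift,
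$$\int\big[\chi(t,\Phi_sm)-\chi(t,m)\big]\,d\Lambda^N\to0$$
in probability, for every bounded Lipschitz $\chi$. This gives (b).

To prove (d), fix $m,m'$ in one fibre with $J(m,m')>0$. Take $G,G',U$ from Proposition 10(i) with $\alpha>0$. Choose an open $G_0\ni m$ whose closure lies in $G$. For rationals $r_1<r_2<r_3$ and $c>0$, consider the event
$$\mu_t\in U\text{ on }[r_1,r_3],\qquad\Lambda((r_1,r_2)\times G_0)>0,\qquad\Lambda((r_2,r_3)\times G')>c,\tag9$$
with all time intervals intersected with $[0,t_*]$. This event is open.

For the particle system, apply the strong Markov property at the first visit to $\overline{G_0}$ after $r_1$. By Markov's inequality, (9) has probability at most $(e^{-\alpha N}+C\delta)/c$, which tends to $0$. By the portmanteau theorem, (9) has probability zero in the limit.

The open sets $(G_0\cap\pi^{-1}U)\times G'$ cover all pairs with $J>0$, over all fibres. Since $\mathcal M^2$ is separable and metric, countably many of them suffice. Almost surely, none of the corresponding events (9) occurs. A violation of the first assertion of (d) would produce one of them, by continuity of $t\mapsto\mu_t$.

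For the second assertion, apply Proposition 10(i) with $m=m_{\rm in}$. Repeat the argument from time $0$, omitting the middle condition in (9).

Finally, the time marginal of $\Lambda$ has no atoms. So each $(t,m)\in\Gamma$ is a limit of points of $\Gamma$ with times different from $t$. By (d), $J(m,m)=0$, and Lemma 9 gives (c). ∎

## 7. Proof of Theorem 2

Let $(\mu,\Lambda)$ satisfy (a)–(d). Let $\Gamma_{t-}$ and $\Gamma_{t+}$ be the sets of limit points of $\Gamma_s$ as $s\uparrow t$ and $s\downarrow t$. For $0<t<t_*$ both are nonempty, and their union is $\Gamma_t$.

**Following a branch.** Suppose $\mu_{t_a}=\bar\mu_{t_a}$ and $\Gamma_{t_a+}\subset K_a^+$. We claim that $(\mu,\Lambda)$ agrees with the history on $[t_a,t_{a+1}]$.

Let $s\le t_{a+1}$ be maximal such that $\Gamma_t\subset O^a$ on $(t_a,s)$. By compactness, $s>t_a$. On this interval (c) gives $\Gamma_t\subset K^a(\mu_t)$. Then (b) gives $\Lambda_t=\lambda^a(\mu_t)$, and uniqueness gives $\mu=\bar\mu$.

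If $s<t_{a+1}$, then $\Gamma_{s-}\subset K^a(\bar\mu_s)$. This phase is firm, so (c) and (d) give $\Gamma_{s+}\subset K^a(\bar\mu_s)$. That contradicts maximality and proves the claim. It also follows that $\Gamma_{t_{a+1}-}\subset K^-_{a+1}$ when $a<p$.

**Proof of (i).** By (c) and (d), $\Gamma_0\subset K_0^+$, so the claim applies on the first interval. At a forced switch, $\Gamma_{t_a+}\subset K_a^-\cup K_a^+$.

If $\Gamma_{t_a+}$ met both phases, we could interlace two sequences of times decreasing to $t_a$. Then (d) would give $J(K_a^+,K_a^-)=0$, contradicting firmness. The inclusion $\Gamma_{t_a+}\subset K_a^-$ is excluded by the first condition for a forced switch. Hence $\Gamma_{t_a+}\subset K_a^+$. By induction, every limit in Theorem 1 equals the history.

**Upper bound in (ii).** Fix $a\ge1$ and $\eta>0$. By Proposition 10(i) and compactness of the phases, there are neighbourhoods $G$ of $K_a^-$, $G'$ of $K_a^+$ and $U$ of $\bar\mu_{t_a}$ for which the expectation there is at most $Ce^{-N(J(K_a^-,K_a^+)-\eta)}$. Choose an open $G_0\supset K_a^-$ with closure in $G$.

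For small $h$, the history belongs to the open event (9) with $(r_1,r_2,r_3)=(t_a-h,t_a,t_a+h)$ and $c=h/2$. Conditionally on the past at time $t_a-h$, this event has probability at most $C_he^{-N(J(K_a^-,K_a^+)-\eta)}$. The time intervals are disjoint for small $h$, so these bounds multiply.

**Lower bound in (ii).** We alternate two stages.

First, start from configurations at distance $o(1)$ from $K_a^+$, or from the given initial data if $a=0$. By Theorem 1 and the claim, the system follows the $a$-th piece of the history with probability tending to one. This is uniform in the starting configuration, since any sequence of them has a subsequence converging to a point of $K_a^+$.

In particular, if $a<p$, there are $\rho_N\to0$ such that, with probability tending to one, the system comes within $\rho_N$ of $K_{a+1}^-$ during the last $\rho_N$ time units of this piece. Stop at the first such time.

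Second, apply Proposition 10(ii) with a diagonal choice of neighbourhoods. With conditional probability at least $\exp(-N[J(K^-_{a+1},K^+_{a+1})+o(1)])$, the system comes within $o(1)$ of $K_{a+1}^+$ in time $h_N$. By (4), $\mu^N$ moves by $o(1)$ meanwhile, except with superexponentially small probability.

By the strong Markov property, all stages succeed with probability at least $e^{-N(I+o(1))}$. The accumulated time shift is $o(1)$. On this event, $(\mu^N,\Lambda^N)$ is therefore within $o(1)$ of the history, again outside a superexponentially small event. ∎

## 8. Proof of Theorem 3

Fix $\mu$, and freeze any dependence of $v,w$ on the slow marginal. Then $F$ is lower semicontinuous and bounded below on $\mathcal M_\mu$.

**Step 1: time reversal.** Freeze slow positions whose empirical measure tends to $\mu$. The fast system is reversible with respect to the density proportional to
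$$\exp\Big(-N\Big[\int v\,dm^N+\frac12\iint w\,dm^N dm^N\Big]\Big).$$
Apply Sanov's theorem with labels $x_i$ and $Q=dy\otimes\mathbb W$, tilt by this bounded continuous energy, and contract through $\Psi$. By the chain rule for entropy, the stationary empirical path has rate function $F(\gamma_0)-\min F+A(\gamma)$. Rate functions are unique, so
$$F(\gamma_0)+A(\gamma)=F(\gamma_T)+A(\gamma^{\rm rev}),\tag{10}$$
where $\gamma^{\rm rev}$ is the reversed path. This argument goes back to Dawson and Gärtner [14]. In particular,
$$F(\gamma_s)\le F(\gamma_0)+A(\gamma),\qquad F(m')\le F(m)+V(m,m').\tag{11}$$

**Step 2: recurrent points are equilibria.** For $\psi\in C_b(\mathsf Z)$, put
$$\mathcal G(\psi)=\mu(dx)\,\frac{e^{-\psi(x,y)}dy}{\int e^{-\psi(x,y')}dy'}.$$
Let $E=\{m:m=\mathcal G(\psi_m)\}$. This is a compact set of fixed points of $\Phi$.

For $s>0$, the measure $\Phi_sm$ has smooth positive conditional densities, with bounds uniform in $x$. Integration by parts gives $\frac d{ds}F(\Phi_sm)=-\mathcal D(\Phi_sm)$, where
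$$\mathcal D(m)=\int\Big|\nabla_y\Big(\log\frac{dm}{d(\mu\otimes dy)}+\psi_m\Big)\Big|^2dm.$$
This Fisher information is weakly lower semicontinuous and vanishes exactly on $E$.

Since $F$ is bounded below, Fatou's lemma gives $\int_0^1\mathcal D(\Phi_sm')\,ds=0$ for every $\omega$-limit point $m'$. Hence $m'\in E$, and every phase meets $E$. By (11), $F$ is a finite constant on each phase. Invariance and the dissipation identity then show that each phase is contained in $E$.

**Step 3: finitely many phases.** We use analyticity, in the spirit of Łojasiewicz and Simon; see [15] for its use in McKean–Vlasov equations.

The map $\mathcal T(\psi)=\psi_{\mathcal G(\psi)}$ is real analytic on the Banach algebra $C_b(\mathsf Z)$. Its range is relatively compact, because $m\mapsto\psi_m$ is continuous from the compact set $\mathcal M_\mu$ to $C_b(\mathsf Z)$. So its derivative is compact, and $\mathrm{Id}-\mathcal T$ is Fredholm.

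By Lyapunov–Schmidt reduction, the fixed points of $\mathcal T$ are locally the analytic image of a finite-dimensional real analytic set. Such sets are locally connected by rectifiable arcs [16]. So every fixed point is joined to all nearby fixed points by rectifiable arcs of fixed points.

For two fixed points $\psi,\psi'$, the conditional densities of $\mathcal G(\psi)$ and $\mathcal G(\psi')$ are uniformly bounded below and differ by at most $C\|\psi-\psi'\|_\infty$. Linear interpolation in the Benamou–Brenier formula bounds their 2-Wasserstein distance by $C\|\psi-\psi'\|_\infty$. Applying Lemma 6(b) to a constant path gives
$$V(\mathcal G(\psi),\mathcal G(\psi'))\le C\|\psi-\psi'\|_\infty^2.$$

Divide a rectifiable arc into $p$ pieces of equal length. Then $V$ between its endpoints is at most $C/p$ in both directions, hence zero. So phases are relatively open in the compact set $E$. This proves (Fin).

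**Step 4: barriers.** Let $m'\in E$. By shadowing the constant path at $m'$, we see that $V(m,m')$ is the infimum of the action over paths from $m$ that end exactly at $m'$. So (10) shows that $S_{ij}=F_i+V_{ij}$ is symmetric. We claim that, for $i\ne j$,
$$H_{ij}=\min_{i=i_0,\dots,i_p=j}\ \max_a S_{i_ai_{a+1}}.\tag{12}$$

For "$\le$", concatenate nearly optimal paths between and within the phases of a chain, and apply (11) to each piece.

For "$\ge$", let $\mathcal C$ be a connected component of $\{F\le h\}$ meeting $K_i$ and $K_j$. It is compact and forward invariant. For each phase $K_a$ meeting $\mathcal C$, put $\mathcal C_a=\{m\in\mathcal C:V(m,K_a)=0\}$. These finitely many nonempty closed sets cover $\mathcal C$, by Lemma 8(c). So their intersection graph is connected.

If $m\in\mathcal C_a\cap\mathcal C_b$, reverse a path of small action from $m$ to $K_a$, and follow it by one from $m$ to $K_b$. By (10), $S_{ab}\le F(m)\le h$. This proves (12).

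**Step 5: minimal forests.** The cost of a forest equals
$$\sum_{\text{arrows}}S_{ij}+\sum_{\text{roots }i}(F_i+\kappa)-\sum_iF_i.$$
Give the undirected edge $ij$ the weight $S_{ij}$. Add a vertex $\partial$, joined to each $i$ with weight $F_i+\kappa$. Minimal forests then correspond to minimum spanning trees, and $i$ is a root exactly when the edge $i\partial$ is used.

An edge lies in some minimum spanning tree if and only if no path of strictly lighter edges joins its ends. It lies in all of them if and only if no other path of edges of at most its weight joins its ends. Applying these criteria to $i\partial$, with (12), gives the two assertions. ∎

## 9. Proof of Corollary 4

The $X^i$ stay in a fixed bounded set up to time $t_*$. We may therefore replace $x$ in the definition of $a^N$ by a bounded smooth function equal to $x$ on that set. Theorem 3 applies with $v=-a\cos y$ and $w=-\beta\cos y\cos y'$.

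The function $\varrho$ is odd, increasing and strictly concave on $(0,\infty)$, with $\varrho'(0)=\frac12$ and $\varrho(\infty)=1$; see [17] for concavity. This gives the stated description of $q_\pm$ and $q_0$.

Write $q(m)=\int\cos y\,dm$. Given $q(m)=q$, the free energy is minimized by the product of $\mu$ with the density proportional to $e^{\varrho^{-1}(q)\cos y}$. The minimum value is
$$\Theta_a(q)=\int_0^q\varrho^{-1}-\frac\beta2q^2-aq.$$
These minimizers form a continuous curve, and the equilibria are its points with $\Theta_a'(q)=0$. So connectivity of equilibria within sublevel sets is the same for $F$ as for $\Theta_a$. By (11), distinct equilibria are distinct phases.

The barrier $\Theta_a(q_0)-\Theta_a(q_+)$ vanishes at $a=-a_*$ and has derivative $q_+-q_0$. It therefore equals $\Delta(a)$. The phase $q_+$ has depth $\Delta(a)$ for $-a_*\le a<0$, and infinite depth for $a\ge0$. The phase $q_-$ is symmetric, and $q_0$ has depth zero.

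On equilibria, (2) says that $\mu_t$ is translated with velocity
$$\dot a=-\int q(m)\,\Lambda_t(dm).\tag{13}$$

(i) By Theorem 3, $q_+$ is firm for $a>-a_\kappa$ and $q_-$ is firm for $a<a_\kappa$. Both are isolated and locally Lipschitz there. So the stated trajectory defines a history.

At $a=-a_\kappa$, the only stable phases are $q_\pm$. Remaining near $q_+$ would push $a$ below $-a_\kappa$, where no stable phase lies near $q_+$. So this switch is forced, and by symmetry all switches are. Theorem 2(i) applies.

(ii) Now $q_+$ is the only stable phase for $a>0$, and $q_-$ is the only one for $a<0$. By Theorem 1 and (13), every limit has $\dot a=-q_+(a)<0$ when $a>0$, and $\dot a=-q_-(a)>0$ when $a<0$. Since $q_+(0)>0$, $a$ reaches zero in finite time, and then it stays there.

At zero, $\Lambda_t$ is carried by the two phases $q_\pm(0)=\pm q_+(0)$. Equation (13) forces equal weights. ∎

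## References

1. W. Hong, S. Hu, W. Liu, S. Yang, *Asymptotics of multi-scale McKean–Vlasov diffusions with super-linear kernels: a lifted semigroup approach*, arXiv:2604.22510.
2. Y. Hou, Y. Li, L. Xie, *Asymptotic limit of fully coupled multi-scale non-linear stochastic system: the non-autonomous approximation method*, arXiv:2412.13430.
3. A. Aleksian, M. Ottobre, *Averaging for multi-scale McKean–Vlasov equation*, arXiv:2611.20224.
4. M. Delgadino, R. Gvalani, G. Pavliotis, *On the diffusive-mean field limit for weakly interacting diffusions exhibiting phase transitions*, arXiv:2001.03920.
5. S. Banerjee, *Metastability and sharp propagation-of-chaos thresholds for mean-field interacting diffusions on the circle*, arXiv:2610.08755.
6. S. Chan-ashing, Q. Cormier, *Metastable confinement of particle systems near linearly stable McKean–Vlasov equilibria*, arXiv:2610.13655.
7. M. Freidlin, *Quasi-deterministic approximation, metastability and stochastic resonance*, Physica D 137 (2000).
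8. Y. Kifer, *Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging*, arXiv:0710.2405.
9. S. Athreya, V. Borkar, K. S. Kumar, R. Sundaresan, *Simultaneous small noise limit for singularly perturbed slow-fast coupled diffusions*, arXiv:1810.03585.
10. M. Freidlin, A. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
11. D. Dawson, J. Gärtner, *Large deviations from the McKean–Vlasov limit for weakly interacting diffusions*, Stochastics 20 (1987).
12. H. Tanaka, *Limit theorems for certain diffusion processes with interaction*, in Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984.
13. H. Föllmer, *An entropy approach to the time reversal of diffusion processes*, Lecture Notes in Control and Information Sciences 69, Springer, 1985.
14. D. Dawson, J. Gärtner, *Large deviations, free energy functional and quasi-potential for a mean field model of interacting diffusions*, Mem. Amer. Math. Soc. 78 (1989).
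15. B. Choi, S. Jeong, G. Seo, *Wasserstein–Łojasiewicz inequalities and asymptotics of McKean–Vlasov equation*, arXiv:2511.23361.
16. E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).
17. P. Pearce, *Mean-field bounds on the magnetization for ferromagnetic spin models*, J. Stat. Phys. 25 (1981).
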